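# Caging an arbitrary convex body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhou proved that a smooth strictly convex body in $\mathbb R^3$ is midscribed by a unique projective polyhedron of any given combinatorial type, once the contact points of three consecutive edges of a face are prescribed. We prove uniqueness for every convex body and any three edges. We determine exactly the bodies for which existence also holds. For smooth strictly convex bodies we show that the bounded midscribed polyhedra of a given type and orientation form a space homeomorphic to $PSL_2(\mathbb C)$.

## 1. Introduction

### Known results

A polyhedron *midscribes* a convex body $K\subset\mathbb R^3$ if all its edges are tangent to $K$. Call $K$ an *egg* if it is strictly convex and has a unique supporting plane at each boundary point.

By the Koebe–Andreev–Thurston theorem, every 3-polytope $P$ has a realization midscribing the ball, and it is unique up to projective transformations preserving the ball [7, 8]. Answering a question of Schulte, Schramm [6] proved existence for eggs. Under stronger smoothness assumptions he showed that the solutions form a 6-manifold.

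The strongest uniqueness theorem I know for bodies other than ellipsoids is due to Liu and Zhou [3]. Let $K$ be smooth and strictly convex, and choose three consecutive edges of one face of $P$. Then exactly one midscribed realization in $\mathbb{RP}^3$ touches $K$ along these edges at three prescribed distinct points. (An orientation must be fixed here, as the ball already shows.) They also show that the bounded convex solutions form a nonempty open subset of the space of all solutions. Recent rigidity results such as [1] relax the tangency condition, but concern the ball.

### Definitions

We describe projective polyhedra by cones, as in [2]. Identify $\mathbb R^3$ with $\{\xi^0=1\}\subset\mathbb R^4$. Lines and planes are identified with their linear spans, and affine functions with linear functionals.

Let $K$ be a convex body, that is, a compact convex set with nonempty interior. Write $\hat K$ for the cone over $K$, and $K^*$ for the cone of functionals that are nonnegative on $K$. A functional *cuts* $K$ if it takes both signs on $K$. A *contact element* is a pair $(p,n)$ with $p\in K$, $0\ne n\in K^*$ and $n(p)=0$. We take $n$ up to a positive factor, normalized to unit length when taking limits. The *contact set* of $n$ is $S(n)=K\cap\ker n$.

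A *realization* $Q$ of $P$ is a pointed polyhedral cone in $\mathbb R^4$ whose face lattice is identified with that of $P$. We record it by unit vectors $x_v$, one for each vertex, and unit functionals $y_f$, one for each face. Thus $y_f(x_v)=0$ if $v\in f$, and $y_f(x_v)>0$ otherwise. The line of an edge $e=uv$ is $\ell_e=\operatorname{span}(x_u,x_v)$. We call $Q$ *bounded* if all $x_v^0>0$, so that it is an ordinary convex polytope in $\mathbb R^3$.

Fix a vertex $v_0$ and three of its neighbours $v_1,v_2,v_3$. The *orientation* of $Q$ is the sign of $\det(x_{v_0},\dots,x_{v_3})$, which is never zero.

**Definition.** A realization is a *cage* of $K$ if:

* **(C1)** for each edge $e=uv$, $\operatorname{cone}(x_u,x_v)$ meets $K$, and $\ell_e$ misses $\operatorname{int}K$;
* **(C2)** $\pm x_v\notin\hat K$ for every vertex, and every $y_f$ cuts $K$.

For an egg, (C2) follows from (C1). A vertex on $K$ would have all its edges in one tangent plane, which is impossible. Hence each face contains distinct points of $K$, and so it meets $\operatorname{int}K$.

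Fix **any** three distinct edges $e_1,e_2,e_3$ of $P$, the *marked* edges. A *marking* $\mu$ of $K$ is a triple of contact elements $(p_i,n_i)$. A cage *has marking* $\mu$ if $p_i\in\ell_{e_i}\subset\ker n_i$ for each $i$. The marking is *admissible* if $n_i(p_j)>0$ for $i\ne j$. By Lemma 3 below, every marking of a cage is admissible. For an egg, an admissible marking is just a triple of distinct boundary points.

**Definition.** A convex body is *tame* if:

* **(T1)** no contact set is two-dimensional;
* **(T2)** no boundary point lies on three supporting planes with linearly independent normals;
* **(T3)** any two contact sets are equal or disjoint.

Condition (T3) holds whenever $K$ is smooth or strictly convex. So every smooth body without a flat facet is tame, for example the convex hull of two balls. So is every strictly convex body satisfying (T2), for example a lens.

### New results

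**Theorem 1.** Let $K\subset\mathbb R^3$ be any convex body.

**(a)** For every $P$, any three marked edges, every marking and each orientation, there is at most one cage.

**(b)** If $K$ is tame and the marking is admissible, there is exactly one. It depends continuously on the marked tame body.

**(c)** If $K$ is not tame, then some admissible marking and orientation have no cage. This happens already when $P$ is a tetrahedron and the marked edges bound a face.

Thus the uniqueness in the Liu–Zhou theorem needs neither smoothness nor strict convexity, and the full theorem holds *if and only if* $K$ is tame. The free choice of marked edges extends [3] even for eggs.

Condition (C2) cannot be omitted from (a). Let $K$ be a circular cone. The pyramids with the same apex over quadrilaterals circumscribed about a fixed circular section all satisfy (C1), and one base edge can move while the other three stay fixed.

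Call a boundary point *elliptic* if, in suitable affine coordinates centred there, $\partial K$ is locally a graph $t=|\eta|^2+o(|\eta|^2)$, $\eta\in\mathbb R^2$. Nothing is assumed about differentiability at other points.

**Theorem 2.** Let $P$ be any 3-polytope.

**(a)** The cages of any convex body form a topological 6-manifold, possibly empty.

**(b)** If $K$ is tame, or has an elliptic point, then it has a bounded cage.

**(c)** If $K$ is an egg, its bounded cages of each orientation form a space homeomorphic to $PSL_2(\mathbb C)$. In particular, any two of them are joined by a path of bounded cages.

Parts (a) and (b) extend Schramm's theorems. Part (c) identifies the open set left undetermined in [3]. I do not characterize the bodies that have a cage of every type when no marking is prescribed.

The strategy of combining infinitesimal rigidity with a deformation of the body comes from [6] and [3]. Counting sign changes goes back to Cauchy. The idea of perturbing two hypothetical solutions into a setting where uniqueness is known also appears in [1]. The main new point is that our sign count uses only the inequalities expressing convexity, so $\partial K$ is never differentiated.

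## 2. Preliminaries

Besides the Koebe–Andreev–Thurston theorem as stated above, we use the following standard facts.

* The space $\mathcal R$ of realizations of $P$ is a manifold of dimension $|E|+6$, where $E$ is the edge set. This is the Legendre–Steinitz theorem [4], applied in affine charts.
* The graph of a 3-polytope is 3-connected. The vertices lying in an open or closed half-space induce a connected subgraph [8].
* Eggs are dense among convex bodies in the Hausdorff metric. A compact convex set is the closed convex hull of its exposed points [5].

We also use the following observation several times.

**(H)** A $3\times3$ matrix with zero diagonal and positive off-diagonal entries has positive determinant.

A *contact element of an edge* $e$ is a contact element with $p\in\ell_e\subset\ker n$. By separation, in a cage every point of $K\cap\ell_e$ belongs to one.

**Lemma 3.** Let $Q$ be a cage of $K$.

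**(a)** If $e$ has ends $u,v$ and faces $f,g$, every contact element of $e$ has the form
$$p=\alpha x_u+\beta x_v,\qquad n=\gamma y_f+\delta y_g,\qquad \alpha,\beta,\gamma,\delta>0. \tag{1}$$
In particular, $n$ is positive at the contact points of all other edges.

**(b)** At any point of $K$, at most one $y_f$ is negative.

**(c)** At most one vertex has $x_v^0\le0$.

*Proof.* (a) The connected set $K\cap\ell_e$ meets the edge and avoids its ends, so $\alpha,\beta>0$. Since $n$ vanishes on $\ell_e$, it is a combination $\gamma y_f+\delta y_g$. At a contact point of another edge of $f$ we have $y_f=0<y_g$, so $\delta\ge0$. Likewise $\gamma\ge0$. Neither coefficient vanishes, because $y_f$ and $y_g$ cut $K$.

(b) The faces negative at a given point induce a connected subgraph of the dual graph. By (1), no two of them are adjacent.

(c) These vertices induce a connected subgraph. No two are adjacent, by (1) and $p^0=1$. ∎

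## 3. A sign lemma

A *corner* is an incident pair $(v,f)$ of a vertex and a face. An edge with ends $u,v$ and faces $f,g$ has four corners, in the cyclic order
$$(u,f),\ (v,f),\ (v,g),\ (u,g).$$

**Lemma 4.** Let $Q$ be a realization. Suppose that vectors $\dot x_v$ and functionals $\dot y_f$ satisfy
$$w(v,f):=y_f(\dot x_v)=-\dot y_f(x_v)$$
at every corner. Suppose also that:

1. at every edge, the four values of $w$ either all vanish or include a positive and a negative value;
2. at each marked edge, they either all vanish or strictly alternate in sign.

Then $w\equiv0$. Consequently $\dot x_v\in\mathbb Rx_v$ and $\dot y_f\in\mathbb Ry_f$ for all $v,f$.

*Proof.* Call the vertices and faces of $P$ *nodes*. There are $|E|+2$ of them. Call an edge or node *null* if $w$ vanishes at all its corners. Its *variation* is the sum of $|\operatorname{sgn}w-\operatorname{sgn}w'|$ over cyclically consecutive pairs of its corners. Each such pair belongs to exactly one edge and one node. So the total variation of the edges equals that of the nodes.

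A non-null edge has variation at least 4, and a non-null marked edge has variation 8.

The values around a node are those of a linear functional on the consecutive extreme rays of a cone over a convex polygon. Hence a non-null node has at most two zeros and variation at most 4. If it is incident to a null edge, it has two consecutive zeros and its other values share one strict sign. Its variation is then 2, and it is incident to no other null edge.

Let $z$ be the number of null edges, $r$ the number of null nodes, and $m$ the number of non-null marked edges. Let $I$ count the incidences between null edges and null nodes. Exactly $4z-I$ non-null nodes are incident to a null edge. Therefore
$$4(|E|-z)+4m\le 4(|E|+2-r)-2(4z-I),$$
that is,
$$I\ge2(r+z+m)-4. \tag{2}$$

If $z\le2$, then $I\le2r$. But $z+m\ge3$, so (2) gives $I\ge2r+2$. Hence $z\ge3$, and (2) then forces $r\ge1$.

Let $H_0$ be the incidence graph between all edges and all nodes. Draw it on $\partial P$ by joining each edge midpoint to the two ends of the edge and to the centres of its two faces. Its regions are quadrilaterals, one for each corner. Two edges with two common nodes share a vertex and a face, so every 4-cycle of $H_0$ bounds one of these regions.

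Let $H$ be the subgraph induced by the null edges and null nodes. It is a simple bipartite plane graph with $N=r+z\ge4$ vertices, and by (2) it has at least $2N-4$ edges. This is the equality case of Euler's bound. Hence $H$ is connected and each of its regions is bounded by a 4-cycle.

One side of such a cycle is a region of $H_0$. The other side contains a vertex of $H$, since $z\ge3$. So every region of $H$ is a region of $H_0$. It follows that $H=H_0$ and $w\equiv0$.

The last assertion holds because the face planes at $v$ meet exactly in $\mathbb Rx_v$, and the vertices of $f$ span $\ker y_f$. ∎

## 4. Every cage is stable

Marked bodies $(K,\mu)$ are topologized by Hausdorff convergence of the bodies and convergence of the contact elements.

**Proposition 5.** Let $Q$ be a cage with marking $\mu$ of an arbitrary convex body $K$. Then $Q$ has arbitrarily small neighbourhoods $U\subset\mathcal R$ with the following property. Every $(K',\mu')$ sufficiently close to $(K,\mu)$ has exactly one cage with marking $\mu'$ in $U$.

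*Proof.* Fix $o\in\operatorname{int}K$. For $(Q',K')$ near $(Q,K)$, let $\rho_e(Q',K')$ be the least $\lambda$ such that $o+\lambda(K'-o)$ meets $\ell'_e$. This function is continuous, and it equals 1 exactly when $\ell'_e$ is tangent to $K'$.

For each marked edge $e_i$, choose an end $u_i$ and let $f_i,g_i$ be its faces. Define $\Phi_{K',\mu'}(Q')\in\mathbb R^{|E|+6}$ by the components
$$\rho_e(Q',K')-1\quad(e\text{ unmarked}),\qquad y'_{f_i}(p'_i),\quad y'_{g_i}(p'_i),\quad n'_i(x'_{u_i})\quad(i=1,2,3).$$

Near $(Q,K,\mu)$, its zeros are exactly the cages of $K'$ with marking $\mu'$. Indeed, at a zero the line $\ell'_{e_i}$ is spanned by $p'_i$ and $x'_{u_i}$, so it lies in $\ker n'_i$. Thus all edge lines are tangent. Their contact points are close to the sets $K\cap\ell_e$, so by (1) they lie inside the edges. Finally, (C2) is an open condition. The converse is clear.

**Claim.** On some fixed neighbourhood of $Q$, the map $\Phi_{K',\mu'}$ is injective for all $(K',\mu')$ near $(K,\mu)$.

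Suppose not. Then there are $(K_k,\mu_k)\to(K,\mu)$ and realizations $Q'_k\ne Q''_k$, both tending to $Q$, at which $\Phi_{K_k,\mu_k}$ takes the same value. We suppress the index $k$. Let $\tau$ be the distance between $Q'$ and $Q''$ as tuples of unit vectors. Along a subsequence,
$$(Q''-Q')/\tau\to(\dot x,\dot y)\ne0,\qquad \dot x_v\perp x_v,\quad \dot y_f\perp y_f. \tag{3}$$
At a corner we have $y'_f(x''_v)=y'_f(x''_v-x'_v)=(y'_f-y''_f)(x''_v)$, and similarly with the primes exchanged. Hence
$$\frac{y'_f(x''_v)}{\tau}\to w(v,f):=y_f(\dot x_v)=-\dot y_f(x_v),\qquad \frac{y''_f(x'_v)}{\tau}\to-w(v,f). \tag{4}$$

Let $e$ be unmarked, and let $w_1,\dots,w_4$ be its corner values in the cyclic order of Section 3. The values of $\rho_e$ agree, so $\ell'_e$ and $\ell''_e$ are tangent to the same dilate of $K_k$. These dilates tend to $K$. Choose contact elements $(p',n')$ and $(p'',n'')$ of the two lines with this dilate. Then
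$$n'(p'')\ge0,\qquad n''(p')\ge0.$$

Along a subsequence, both elements converge to contact elements of the edge $e$ of $Q$. Expand each element as in (1), in the vertices and faces of its own realization. By Lemma 3, the coefficients have positive limits. Dividing the two inequalities by $\tau$ and using (4), we get
$$\sum_j A_jw_j\ge0,\qquad \sum_j B_jw_j\le0,\qquad\text{with all }A_j,B_j>0. \tag{5}$$
So the $w_j$ all vanish or take both signs.

At a marked edge $e_i$, with $u=u_i$, equality of the three components gives $\dot y_f(p_i)=\dot y_g(p_i)=n_i(\dot x_u)=0$. By (1),
$$\alpha w(u,f)+\beta w(v,f)=\alpha w(u,g)+\beta w(v,g)=\gamma w(u,f)+\delta w(u,g)=0.$$
So the four values all vanish or strictly alternate. Lemma 4 now contradicts (3), which proves the Claim.

Let $U$ be a small closed coordinate ball centred at $Q$. Its dimension is $|E|+6$. The continuous injection $\Phi_{K,\mu}|_U$ vanishes at $Q$, so by invariance of domain it has degree $\pm1$ about $0$. The uniformly close maps $\Phi_{K',\mu'}$ therefore have a zero in $U$. By the Claim, this zero is unique. ∎

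**Proof of Theorem 2(a).** Let $Q$ be a cage of $K$. The contact elements of each edge form a compact set. So the coefficients in (5) lie in a compact subset of $(0,\infty)$ depending only on $Q$ and $K$. Choose $M$ larger than every ratio of two numbers in that subset.

Define $\Psi(Q')\in\mathbb R^{|E|+6}$ to consist of $\rho_e(Q',K)$ for *all* edges, together with the two numbers
$$y_f(x'_v)+My_f(x'_u),\qquad y_g(x'_u)+My_f(x'_u)$$
for each marked edge. Here $y_f,y_g$ belong to the fixed cage $Q$.

Repeat the proof of the Claim for $\Psi$. Now (5) holds at every edge, and at a marked edge we also have $w_2=w_4=-Mw_1$. By (5) and the choice of $M$, this forces $\operatorname{sgn}w_3=\operatorname{sgn}w_1$. Lemma 4 applies, so $\Psi$ is injective near $Q$. By invariance of domain it is a chart. In this chart the cages form the 6-dimensional slice where all $\rho_e=1$. ∎

## 5. Compactness for tame bodies

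**Lemma 6.** Let $K$ be tame. Suppose that $y_1,y_2,y_3$ cut $K$, and that at most one of them is negative at any point of $K$. Then no contact set meets all three planes $\ker y_i$.

*Proof.* For $i\ne j$, the image of $K$ under $(y_i,y_j)$ is convex and misses the open negative quadrant. By separation, some nontrivial nonnegative combination $m_{ij}$ of $y_i,y_j$ lies in $K^*$. Both coefficients are positive, since both functionals cut $K$.

We have $m_{ij}\neq0$. Otherwise $\{y_i<0\}\cup\{y_j<0\}$ would be dense in $K$, and would meet the set where the third functional is negative. Hence $m_{ij}>0$ on $\operatorname{int}K$.

Choose $r_i\in\operatorname{int}K\cap\ker y_i$. Then $y_j(r_i)>0$ for $j\ne i$, so the $y_i$ are linearly independent by (H). Applying (H) to the coefficient matrix shows that $m_{23},m_{13},m_{12}$ are independent too.

Suppose that a contact set $S$ meets all three planes. By (T1), $S=[a,b]$, possibly with $a=b$. Each $y_i$ is nonpositive at $a$ or at $b$, so we may assume $y_1(a),y_2(a)\le0$. Since $m_{12}(a)\ge0$, we get $y_1(a)=y_2(a)=m_{12}(a)=0$.

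By (T3), $m_{12}$ vanishes on $S$. So one of $y_1,y_2$, say $y_1$, is nonpositive at $b$, and hence on all of $S$. Then $m_{13}$ vanishes at a point of $S\cap\ker y_3$, and by (T3) it vanishes on $S$. This gives $y_3(a)=0$. All three $m_{ij}$ now vanish at $a$, contrary to (T2). ∎

**Proposition 7.** Let $(K_k,\mu_k)\to(K,\mu)$, with $K$ tame and $\mu$ admissible. Let $Q_k$ be a cage of $K_k$ with marking $\mu_k$. Then a subsequence converges in $\mathcal R$ to a cage of $K$ with marking $\mu$.

*Proof.* Choose a contact element for each edge of $Q_k$, using $\mu_k$ at the marked edges. Along a subsequence, all the data converge to unit vectors $x_v$, unit functionals $y_f$ and contact elements $(p_e,n_e)$ of $K$.

In the limit, $y_f(x_v)\ge0$ and $y_f(p_e)\ge0$, with equality for incident pairs. Also $n_e(x_v)=0$ for $v\in e$. The conclusion of Lemma 3(b) passes to the limit. By admissibility and (T3),
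$$\text{no contact set contains two of }p_1,p_2,p_3. \tag{6}$$

*Step 1: every $y_f$ cuts $K$.* If $-y_f\in K^*$, then $y_f(p_1)=y_f(p_2)=0$, contrary to (6).

Suppose that some $y_f$ lies in $K^*$. Let $\Gamma$ be a connected component of the set of such faces in the dual graph. Adjacent faces of $\Gamma$ share a point $p_e$. So by (T3) all faces of $\Gamma$ have the same contact set $S$, and $p_e\in S$ for all their edges.

Every face outside $\Gamma$ and adjacent to it cuts $K$, and its plane meets $S$. By Lemma 6 there are at most two such faces. The dual graph is 3-connected, so all remaining faces belong to $\Gamma$. Therefore all but at most one of the edges of $P$ lie in a face of $\Gamma$. This contradicts (6).

*Step 2.* By Step 1 and Lemma 6, a point of $\partial K$ lies in $\ker y_f$ for at most two faces $f$. Consequently
$$y_f(p_e)>0\quad\text{whenever }e\not\subset f. \tag{7}$$
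Also $\pm x_v\notin\hat K$, because $x_v$ lies in a supporting plane $\ker n_e$ and in at least three face planes.

*Step 3: the limit is a realization.* Let $D=\{\xi:y_f(\xi)\ge0\text{ for all }f\}$. By (7), $\sum_ep_e$ is an interior point of $D$.

Take three edges of a face $f$, and the three other faces containing them. Evaluate these three face functionals at the three contact points. By (7) and (H), they are independent on $\ker y_f$. So $D$ is pointed.

The point $\sum_{e\subset f}p_e$ lies in the plane of $f$ and in no other face plane. Hence the facets of $D$ correspond bijectively to the faces of $P$. By (7), each $p_e$ is interior to an edge $\bar e$ of $D$, and $e\mapsto\bar e$ is injective. Each $x_v$ lies on at least three facets, so it is a vertex of $D$.

Let $e=uv$. Since $D$ is pointed, $x_u\ne-x_v$, so the relation $p_e\in\operatorname{cone}(x_u,x_v)$ passes to the limit. Thus $x_u,x_v$ are the two ends of $\bar e$.

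The boundary of a face $f$ therefore maps to a closed walk without repeated edges in the boundary of the corresponding facet. Such a walk traverses that boundary exactly once. So every edge and vertex of $D$ comes from $P$. By Euler's formula, $v\mapsto x_v$ is a bijection, and $D$ realizes $P$.

The elements $(p_e,n_e)$ give (C1) and the marking. Steps 1 and 2 give (C2). ∎

## 6. Proof of Theorem 1(a) and (b)

Fix an orientation, and recall that orientation is locally constant on $\mathcal R$.

*The ball $B$.* For a cage of $B$, the sum of the tangent functionals $n_e$ of its edges is positive on $B$ and, by (1), at every $x_v$. A Lorentz transformation preserving $\hat B$ takes this sum to a positive multiple of $\xi^0$, and so makes the cage bounded.

By the Koebe–Andreev–Thurston theorem, cages therefore exist and $O^+(3,1)$ acts transitively on them. Elements of determinant $-1$ reverse orientation. So the Möbius group $SO^+(3,1)$ acts transitively on the cages of our orientation. It is sharply 3-transitive on the sphere, so each admissible marking has exactly one cage.

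*Eggs.* Let $(K,\mu)$ be an admissibly marked egg. The Minkowski sums $K_t=(1-t)B+tK$, $0\le t\le1$, are eggs. Mark $K_t$ at the points with the same outer normals as in $\mu$. This gives a continuous path of admissibly marked tame bodies. By Propositions 5 and 7, the number of cages is finite and locally constant in $t$. It equals 1 at $t=0$, hence also at $t=1$.

*General bodies.* By Lemma 3 we may assume that $\mu$ is admissible. Choose eggs $K_k\to K$, and let $\nu_i$ be the outer unit normal of $n_i$. Mark $K_k$ at its nearest points to $p_i+\nu_i$. The resulting markings $\mu_k$ tend to $\mu$, so they are eventually admissible.

If $(K,\mu)$ had two cages of the same orientation, Proposition 5 would give two for $(K_k,\mu_k)$ when $k$ is large. This proves (a).

If $K$ is tame, Proposition 7 applied to the cages of $(K_k,\mu_k)$ gives a cage of $(K,\mu)$. Continuity follows from uniqueness and Proposition 5. This proves (b). ∎

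## 7. Proof of Theorem 1(c)

Let $P$ be a tetrahedron with apex $x_0$ and base $x_1x_2x_3$. Let $e_i$ be the base edge opposite $x_i$. In this section we drop the unit normalization and take the face functionals $y_0,\dots,y_3$ to be the basis dual to $x_0,\dots,x_3$. Any two faces are adjacent, so in a cage (1) gives
$$a\in K,\quad y_i(a)<0\quad\Longrightarrow\quad y_j(a)>0\ \text{ for all }j\ne i. \tag{8}$$

By (H), an admissible marking determines the base plane $\Pi=\operatorname{span}(p_1,p_2,p_3)$. It also determines $x_1,x_2,x_3$ up to positive factors, as the basis of $\Pi$ dual to the $n_i|_\Pi$. The two orientations correspond to the two sides of $\Pi$ in $\mathbb R^4$ on which $x_0$ can lie. So it suffices to exclude one side for one admissible marking.

### Case 1: (T2) fails at a point $a$

The closed tangent cone of $K$ at $a$ contains no line. So it is the cone with apex $a$ over a planar convex body $T$, lying in some plane $\Pi$. Choose distinct exposed points $q_1,q_2,q_3$ of $T$, and affine functions $l_i\ge0$ on $T$ that vanish on $T$ only at $q_i$.

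If we dilate $K$ about $a$ by factors tending to infinity, the sections $K\cap\Pi$ tend to $T$. The assertion is invariant under dilation, so replace $K$ by a large dilate. Put $l'_i=l_i-\min_{K\cap\Pi}l_i$, and let $p_i$ attain this minimum. Then $p_i$ is close to $q_i$, and $\Pi$ meets $\operatorname{int}K$. For $\{i,j,k\}=\{1,2,3\}$ we have
$$l'_i(p_j)>0,\qquad l'_j+l'_k>0\ \text{ on }T.$$

By separation, extend $l'_i$ to $n_i\in K^*$. This gives an admissible marking, and we scale the base vertices so that $l'_i(x_j)=\delta_{ij}$. Let $m_i$ be the extension of $l'_j+l'_k$ that vanishes at $a$. It is nonnegative on the tangent cone, so $m_i\in K^*$.

Suppose there is a cage with $x_0$ on the same side of $\Pi$ as $a$. Write $a=\sum_{i=0}^3t_ix_i$, where $t_0>0$. Since $m_i(x_i)=0$ and the interior of the edge $x_0x_i$ meets $K$, we have $m_i(x_0)\ge0$. Thus $m_i(a)=0$ gives $t_j+t_k\le0$ for each pair in $\{1,2,3\}$.

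At most one $t_i=y_i(a)$ is negative. So, after relabelling, $t_1=t_2=0$ and $t_3\le0$. Then $a\in K$ lies on the line $x_0x_3$ but not in the interior of that edge, contrary to (1).

### A construction for the other two cases

Take a contact element $(b,n)$, put $S=S(n)$, and choose a line $L\subset\ker n$ through $b$. Suppose that $o\in\operatorname{int}K$ and $\lambda>0$ are such that the vector
$$x=o-\lambda b\in\mathbb R^4$$
is not in $\hat K$. Since $n(x)>0$, we also have $-x\notin\hat K$.

Let $\Pi=\operatorname{span}(L,o)$. There are two tangent lines to $K\cap\Pi$ through $x$. Extend them to contact elements $(p_1,n_1)$ and $(p_2,n_2)$ of $K$, and put $(p_3,n_3)=(b,n)$.

The two lines meet only at $x$, so $n_1(p_2),n_2(p_1)>0$. Also $n_i(b)=n_i(o)/\lambda>0$ for $i=1,2$. Hence the marking is admissible provided $p_1,p_2\notin S$. In that case $x_3=x$ and $x_1,x_2\in L$.

Let $\pi$ be the linear projection onto $\ker n$ along $x$. For a cage with this marking, put $\Delta=\operatorname{cone}(\pi x_0,x_1,x_2)$. Then
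$$\Delta\subset\pi\hat K,\qquad\text{and every }a\in S\text{ with }y_0(a)>0\text{ is interior to }\Delta\text{ in }\ker n. \tag{9}$$

The inclusion holds because the interiors of the three edges at $x_3$ meet $K$. For the second assertion, $n$ is a positive combination of $y_0$ and $y_3$, so $y_3(a)<0$. By (8), $y_1(a),y_2(a)>0$. Now use $a=\pi a=y_0(a)\pi x_0+y_1(a)x_1+y_2(a)x_2$.

### Case 2: (T3) fails

Choose intersecting contact sets with $S=S(n)\not\subset S(n')$, and put $m=n+n'$. Then $S(m)=S\cap S(n')$ is a nonempty proper subset of $S$, of dimension at most one. Choose $a\in S(m)$ and an exposed point $b$ of $S$ outside $S(m)$. Choose $L$ with $L\cap S=\{b\}$.

Take $\lambda=m(o)/m(b)$, so that $m(x)=0$. As $o$ varies, the rays through $x$ fill an open subset of $\ker m$. The cone $\hat K\cap\ker m$ has no interior in $\ker m$, so we can arrange $x\notin\hat K$. Since $\Pi\cap S=\{b\}$, the marking is admissible and $a\notin\Pi$.

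The functional $m=m\circ\pi$ is nonnegative on $\pi\hat K$, positive at $b$, and zero at $a$. So $a$ is not interior to $\pi\hat K$. By (9), no cage has its apex on the side of $a$.

### Case 3: (T3) holds and (T1) fails

Let $S=S(n)$ be two-dimensional. Choose two extreme points $q_1,q_2$ of $S$, and a relative interior point $b$ off the line $q_1q_2$. Let $L$ be the parallel line through $b$. Fix $o$, and take $\lambda>1$, so that $x^0<0$ and $x\notin\hat K$.

The marking is admissible, because $p_i\in S$ would imply $n_i(b)=0$ by (T3). The plane $\Pi$ does not depend on $\lambda$, and $q_1,q_2$ lie strictly on one side of it.

The point $b_\lambda=-x/(\lambda-1)\in\mathbb R^3$ tends to $b$ as $\lambda\to\infty$. The map $\pi$ adds a nonnegative multiple of $b_\lambda$ to each point of $K$. So $\pi\hat K$ is the cone over a subset of $\operatorname{conv}(K\cup\{b_\lambda\})\cap\ker n$. All limit points of these sets, as $\lambda\to\infty$, lie in $S$.

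Suppose that for every $\lambda>1$ there is a cage with apex on the side of $q_1,q_2$. By (9), a subsequence of the triangles $\Delta\cap\mathbb R^3$ converges to a possibly degenerate triangle in $S$. This triangle contains $q_1,q_2$ and has two vertices on $L$. The points $q_1,q_2$ are extreme in $S$ and lie off $L$, so both must equal the third vertex. This is a contradiction. ∎

## 8. Bounded cages

Let $K$ be tame, and fix an orientation. We now use the freedom to mark three edges at a common *vertex* $v$.

For an admissible marking, the functionals $n_1,n_2,n_3$ are independent by (H), and $x_v$ spans their common kernel. Let $\nu_i$ be their outer unit normals. Cramer's rule and the continuity in Theorem 1(b) give
$$\operatorname{sgn}x_v^0=\sigma\cdot\operatorname{sgn}\det(\nu_1,\nu_2,\nu_3), \tag{10}$$
where $\sigma=\pm1$ is a locally constant function of the marking.

**Proof of Theorem 2(b).** Suppose first that $K$ is tame. Partition a great circle of normals according to their contact sets. By (T3), each class is the intersection of the circle with a normal cone, and so is closed. Antipodal normals lie in different classes. Since the circle is connected, there are at least three classes. Choose $\nu_1,\nu_2,\nu_3$ in different classes.

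The markings with these normals are admissible and form a compact connected set $Z$, a product of three contact sets. On $Z$ we have $x_v^0=0$ by (10). By Lemma 3(c), all other vertices have $x_u^0>0$ on $Z$, and hence near $Z$. The sign $\sigma$ is constant near $Z$.

Every marking whose normals are close enough to the $\nu_i$ is close to $Z$. Tilting $\nu_3$ slightly to the appropriate side of the great circle makes $x_v^0>0$ as well. The resulting cage is bounded.

Now suppose instead that $K$ has an elliptic point. In the coordinates of the definition, put $A_\lambda(\eta,t)=(\lambda\eta,\lambda^2t)$. For each $R>0$, as $\lambda\to\infty$,
$$A_\lambda K\cap\{t\le R\}\ \longrightarrow\ K_R:=\{|\eta|^2\le t\le R\}.$$

Take a bounded cage of the ball. The tangent plane parallel to one face and lying beyond that face misses the cage. Sending this plane to infinity gives a bounded polytope midscribing the paraboloid $t=|\eta|^2$. For large $R$ it is a cage of $K_R$ lying in $\{t<R\}$.

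By Proposition 5, for large $\lambda$ the body $A_\lambda K\cap\{t\le R\}$ has a bounded cage lying in $\{t<R\}$. Tangency of a line to a convex body is a local condition at the contact point, so this is also a cage of $A_\lambda K$. Apply $A_\lambda^{-1}$. ∎

**Proof of Theorem 2(c).** Let $K$ be an egg, and let $\mathcal C$ be its space of cages of the fixed orientation. The Gauss map of $K$ is a homeomorphism, and each edge has a unique contact element, depending continuously on the cage. So by Theorem 1, for each vertex $v$ the normals at three edges through $v$ give a homeomorphism
$$\mathcal C\cong\{\text{ordered triples of distinct points of }S^2\}\cong PSL_2(\mathbb C).$$
In particular $\mathcal C$ is connected, and $\sigma$ in (10) is constant.

Let $X$ be the space of ordered triples of distinct points of $S^2$ that lie on a great circle. Given distinct $\nu_1,\nu_2,\nu_3$, let $\zeta$ be the unit vector along $(\nu_2-\nu_1)\times(\nu_3-\nu_1)$. Write
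$$\nu_i=s\zeta+\sqrt{1-s^2}\,\omega_i,\qquad \omega_i\perp\zeta.$$
The map $(\nu_i)\mapsto((\omega_i),s)$ is a homeomorphism onto $X\times(-1,1)$, and $s$ has the sign of $\det(\nu_1,\nu_2,\nu_3)$. Replacing $s$ by $\sigma s$, we obtain for each $v$ a product structure $\mathcal C\cong X\times(-1,1)$ in which
$$\mathcal C_v:=\{x_v^0\le0\}=X\times(-1,0].$$

By Lemma 3(c), the finitely many closed sets $\mathcal C_v$ are pairwise disjoint. Choose pairwise disjoint open neighbourhoods $U_v$ of them. In the product structure belonging to $v$, choose a continuous function $\varepsilon_v:X\to(0,1)$ with $\{s\le\varepsilon_v(\omega)\}\subset U_v$.

On each fibre, map $(-1,\varepsilon_v(\omega)]$ affinely onto $(0,\varepsilon_v(\omega)]$. Do this for every $v$, and extend by the identity. The result is a homeomorphism from $\mathcal C$ onto $\mathcal C\setminus\bigcup_v\mathcal C_v$, which is the space of bounded cages of the given orientation. ∎
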